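\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cd}{\mathfrak{d}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\grav}{\mathsf{G}}
\newcommand{\ad}{\mathop{\rm ad}}
\newcommand{\del}{\partial}
\newcommand{\tens}{\otimes}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\LARGE Commutative Algebras and Planck-Scale\\[4pt] Quantum Groups in All Dimensions}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
The Planck-scale quantum group comes from Majid's classification of the cocycle-free Hopf algebra extensions of one momentum by one position. We classify extensions in every dimension $n$, with cocycles and with an arbitrary position group, assuming only that the positions form a maximal commutative subalgebra. Each is built from an $n$-dimensional commutative algebra $A$, a linear operator on $A$ and a degree two cohomology class. If the dual extension is also nondegenerate, the position group must be additive, and one obtains the Planck-scale quantum group with coordinates in $A$, in a magnetic field. Degenerate cocycle-free extensions with additive positions are reduced to nilpotent data and commuting matrices, and are listed in full for $n=2$.
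\end{quote}

\section{Introduction}

The Planck-scale quantum group
\begin{equation}\label{planck}
[x,p]=\imath\hbar(1-e^{-x/\grav}),\quad \Delta x=x\tens1+1\tens x,\quad \Delta p=p\tens e^{-x/\grav}+1\tens p
\end{equation}
owes its special status to a classification \cite{Ma88}\cite{Ma90}, stated as Theorem~1 of \cite{Ma00}. The cocycle-free Hopf algebra extensions of one momentum by one position have just two parameters, which behave as Planck's constant and a gravitational length. That theorem is confined to one dimension and to trivial cocycles. In Section~4.2 of \cite{Ma00}, Majid notes that there are many more extensions when $n>1$ and that he knows of no complete computation of them.

We carry out this computation for all $n$ in the case relevant to quantum mechanics, where the positions are a complete set of commuting observables. We call this the {\em nondegenerate} case, and Section~2 explains its meaning. The answer is that {\em momentum space is forced to be a commutative algebra $A$}. For additive positions and no cocycle, the relations are
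\[ [p_a,x]=a\,\frac{1-e^{-cx}}{c},\qquad a\in A,\]
where $x$ takes values in $A$ and a fixed element $c\in A$ replaces $1/\grav$. Our main result, Theorem~1 in Section~3, also allows a nonAbelian position group and arbitrary cocycles.

Section~4 draws the consequences. Up to a magnetic field, the extensions that are nondegenerate together with their duals correspond to commutative algebras. They are all limits of tensor powers of (\ref{planck}) precisely when $n\le7$. No nondegenerate extension is Lorentz covariant, and exactly three are rotationally covariant in $3+1$ dimensions. Section~5 treats degenerate extensions without cocycles.

The closest earlier classification that we know is by Vaes and Vainerman \cite{VV}, who found all matched pairs and their cocycles when one Lie algebra has dimension $1$ and the other has dimension at most $2$. For a {\em given} matched pair, Masuoka \cite{Mas} placed the cocycles in an exact sequence of Lie algebra cohomology groups. Our cocycle computation is a direct counterpart of what that sequence gives once the matched pair has been identified. Some of our models are known as examples. The factorisation with $c=1$ is the infinitesimal form of the $ax+b$ group of a ring, used by Baaj, Skandalis and Vaes \cite{BSV}, and related self-dual quantum groups are studied in \cite{BGNT}. What is new here is the complete list and the proof that nothing else occurs.

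On the Lie algebra side we use It\^o's argument \cite{Ito}, and the familiar passage from commuting operators with a cyclic vector to a commutative algebra, as in \cite{HT}\cite{DMM}. Sums of two Abelian subalgebras exchanged by a complex structure are described by compatible commutative products in \cite{AS}\cite{ABD}, where the Lie algebra $\aff(A)$ also appears. We are given no such identification of the two summands.

\section{Extensions of momentum by position}

\subsection{Action, coaction and cocycles}

We work over $\C$. Let $M$ be a formal group with identity $e$ and $n$-dimensional Lie algebra $\cm$. Its coordinate algebra $\CO\cong\C[[x_1,\dots,x_n]]$ is the algebra of positions, and $\CO^+$ is the ideal of functions vanishing at $e$. Power series are already needed for the exponential in (\ref{planck}). If $\cm$ is Abelian we call the positions {\em additive} and identify $M$ with $\cm$. Let $P$ be a finite-dimensional space of momenta, and $\C[P]$ its symmetric algebra with $P$ primitive.

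An {\em extension} of $\C[P]$ by $\CO$ is a Hopf algebra $H$ generated by $\CO$ and $P$, free as a left $\CO$-module on the ordered monomials in a basis of $P$, with
\begin{gather}
[p,f]=\xi_pf,\qquad [p,q]=\sigma(p,q),\label{rel}\\
\Delta f=f(gh),\qquad \Delta p=(u(h)p)^{(1)}+p^{(2)}+\tau_p(g,h),\qquad \epsilon(p)=0.\nonumber
\end{gather}
Superscripts indicate tensor factors, $g,h$ are the points of $M$ in the two factors, and tensor products are completed in $\CO$. Here $\xi_p$ is a formal vector field vanishing at $e$, and $u$ is an ${\rm End}(P)$-valued function with $u(e)={\rm id}$. Also $\sigma(p,q)\in\CO^+$, and $\tau_p$ lies in the ideal $J$ of functions on $M^2$ that vanish when either argument is $e$.

This is the general cocycle bicrossproduct \cite{book} written on generators, with action $\xi$, coaction $u$ and cocycles $\sigma,\tau$. The set ${\rm Ext}_0$ of \cite{Ma00} is the case $\sigma=\tau=0$. On $M^2$ we define the vector field
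\[ D_p=\xi^{(1)}_{u(h)p}+\xi^{(2)}_p,\]
which is the commutator with $\Delta p$.

\begin{lemma} The data define an extension if and only if
\begin{gather}
[\xi_p,\xi_q]=0,\quad u(gh)=u(g)u(h),\quad D_p\Delta f=\Delta\xi_pf,\quad (\xi_pu)q=(\xi_qu)p,\label{a}\\
\xi_p\sigma(q,q')+\xi_q\sigma(q',p)+\xi_{q'}\sigma(p,q)=0,\label{b}\\
\sigma(p,q)(gh)-\sigma(u(h)p,u(h)q)(g)-\sigma(p,q)(h)=D_p\tau_q-D_q\tau_p,\label{c}\\
\tau_{u(k)p}(g,h)+\tau_p(gh,k)=\tau_p(h,k)+\tau_p(g,hk).\label{d}
\end{gather}
\end{lemma}

\begin{proof} Equation (\ref{b}) and the first of (\ref{a}) are the Jacobi identities for (\ref{rel}). By the Poincar\'e--Birkhoff--Witt theorem they are equivalent to freeness. The third of (\ref{a}) says that $\Delta[p,f]=[\Delta p,\Delta f]$. Next,
\begin{align*}
[\Delta p,\Delta q]={}&\big((\xi_pu)(h)q-(\xi_qu)(h)p\big)^{(1)}+\sigma(u(h)p,u(h)q)(g)\\
&+\sigma(p,q)(h)+D_p\tau_q-D_q\tau_p .
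\end{align*}
Equating this with $\Delta\sigma(p,q)$ gives the fourth of (\ref{a}) and (\ref{c}). Coassociativity on $p$ gives the second of (\ref{a}) from the terms linear in momenta, and (\ref{d}) from the rest. The antipode is then the usual one for a cocycle bicrossproduct.
\end{proof}

By (\ref{a}) the $D_p$ commute. A {\em shift} $p\mapsto p+f_p$, with $f_p\in\CO^+$, preserves $\xi,u$ and changes $\sigma(p,q)$ and $\tau_p$ respectively by
\begin{equation}\label{shift}
\xi_pf_q-\xi_qf_p,\qquad f_p(gh)-f_{u(h)p}(g)-f_p(h).
\end{equation}

Every Hopf algebra isomorphism of extensions is composed of an isomorphism of formal groups, a linear map of momenta and a shift. Indeed, filtering $H$ by degree in $P$ gives the domain $\CO\tens\C[P]$, so the local ring $\CO$ is the span of the units of $H$. An isomorphism therefore preserves $\CO$ and induces a Hopf isomorphism of $H/\CO^+H=\C[P]$, which is linear on $P$. The remaining difference on $p$ is coinvariant under the right coaction of $\C[P]$, so it lies in $\CO$.

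\subsection{The meaning of nondegeneracy}

Suppose that $\dim P=n$. We call $H$ {\em nondegenerate} if $\det([p_i,x_j])\ne0$ in $\CO$. In one dimension this just says that $x$ and $p$ do not commute.

\begin{lemma} If $\dim P=n$, then $H$ is nondegenerate if and only if $\CO$ is a maximal commutative subalgebra.
\end{lemma}

\begin{proof} If the determinant vanishes, there is a nontrivial relation $\sum f_i\xi_{p_i}=0$, and $\sum f_ip_i$ commutes with $\CO$. Conversely, let an element of positive degree in $P$ commute with $\CO$. Its leading symbol $F$ satisfies $\sum_i(\xi_{p_i}x_j)\,\del F/\del p_i=0$ for all $j$. The $\del F/\del p_i$ are not all zero, so the determinant vanishes.
\end{proof}

\subsection{The associated factorisation}

Let $R_y$ be the left-invariant vector field of $y\in\cm$. Let $\alpha(p)y$ and $\beta(y)$ be the derivatives of $\xi_p$ and $u$ at $e$ along $y$. Differentiating the third equation of (\ref{a}) in $h$ at $e$ gives
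\[ [R_y,\xi_p]=\xi_{\beta(y)p}+R_{\alpha(p)y}.\]
We therefore put
\[ \cd=P\oplus\cm,\qquad [y,p]=\beta(y)p+\alpha(p)y,\]
with $P$ Abelian and $\cm$ a subalgebra. The standard correspondence between bicrossproducts and factorisations \cite{Ma90}\cite{book} says that $\cd$ is a Lie algebra, and that each such factorisation comes from a solution of (\ref{a}). In the nondegenerate case the first assertion is immediate, since $p+y\mapsto\xi_p+R_y$ embeds $\cd$ among vector fields.

The pull-back of $\xi_p$ under right translation by $\exp y$ is $e^{\ad R_y}\xi_p$. Evaluating at $e$, and trivialising tangent vectors by right translation, we find
\begin{equation}\label{taylor}
\xi_p(\exp y)={\rm pr}_\cm(e^{\ad y}p),\qquad u(\exp y)=e^{\beta(y)}.
\end{equation}
So the factorisation determines $\xi$ and $u$, and both are entire in $y$. It also follows that $H$ is nondegenerate if and only if
\begin{equation}\label{open}
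\cd=P\oplus e^{\ad y}P\quad\hbox{for some }y\in\cm.
\end{equation}

\section{Classification of nondegenerate extensions}

Let $A$ be an $n$-dimensional commutative associative algebra with unit $\one$. We write $\aff(A)$ for the Lie algebra of vector fields $(az+b)\del_z$ on $A$, where $a,b\in A$. Let $T:A\to A$ be linear, with
\begin{equation}\label{T}
T(a\,Tb-b\,Ta)=0\qquad\hbox{for all }a,b\in A.
\end{equation}
The fields $R_b=(b+(Tb)z)\del_z$ have the constant commutators $(a\,Tb-b\,Ta)\del_z$. So (\ref{T}) says exactly that they span a subalgebra $\cm_T$. We identify it with $A$, with bracket $[a,b]=a\,Tb-b\,Ta$.

The formal group $M_T$ acts on $A$ from the right. The orbit map of $0$ is an $A$-valued coordinate $z$ on $M_T$, in which the $R_b$ are the left-invariant fields. Integrating them gives
\[ z(\exp b)=b\,\frac{e^{Tb}-1}{Tb},\qquad z(gh)=z(g)e^{\ell(h)}+z(h),\qquad \ell(\exp b)=Tb.\]
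Quotients of this kind always denote power series. Since $T$ kills commutators, $\ell(gh)=\ell(g)+\ell(h)$.

Finally, let $\phi\in J$ be a 2-cocycle on $M_T$, meaning that
\[ \delta\phi:=\phi(g,h)+\phi(gh,k)-\phi(h,k)-\phi(g,hk)=0.\]
Functions on $M_T^j$ form the dual of $U(\cm_T)^{\tens j}$, so this is the bar complex of $U(\cm_T)$. Hence cocycles modulo coboundaries form $H^2(\cm_T,\C)$. Take $P=\{p_a:a\in A\}$ and define $H(A,T,\phi)$ by
\begin{equation}\label{model}
\xi_a=az\del_z,\qquad u(h)a=a-(\xi_a\ell)(h),\qquad\sigma=0,\qquad\tau_a=D_a\phi.
\end{equation}

\begin{theorem}\label{main} Let $n\ge1$.
\begin{enumerate}
\item Each $H(A,T,\phi)$ is a nondegenerate extension.
\item Every nondegenerate extension of $\C[p_1,\dots,p_n]$ by the coordinate algebra of an $n$-dimensional formal group is isomorphic to some $H(A,T,\phi)$.
\item $H(A,T,\phi)\cong H(A',T',\phi')$ as Hopf algebras if and only if there are an algebra isomorphism $\rho:A\to A'$ and a unit $\nu\in A'$ such that the map $\psi(b)=\nu\rho(b)$ satisfies
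\[ T'\psi=\rho T,\qquad \psi^*[\phi']=[\phi]\in H^2(\cm_T,\C).\]
\end{enumerate}
\end{theorem}

In particular the position group is always metabelian, and every cocycle can be absorbed in a Drinfeld twist by $e^\phi$. The proof occupies the rest of this section.

\subsection{The action and coaction of the models}

We check (\ref{a}) for (\ref{model}). The $\xi_a$ commute, and $(\xi_au)b=-\xi_a\xi_b\ell$ is symmetric in $a,b$. Next,
\[ D_a\big(z(gh)\big)=\big(u(h)a+(\xi_a\ell)(h)\big)z(g)e^{\ell(h)}+az(h)=a\,z(gh).\]
As $z$ is a coordinate system, $D_a\Delta=\Delta\xi_a$. Applying this to $\ell$ gives
\[ (\xi_a\ell)(gh)=(\xi_{u(h)a}\ell)(g)+(\xi_a\ell)(h),\]
which says that $u(gh)=u(g)u(h)$.

The determinant of $\xi$ is that of multiplication by $z$, a polynomial equal to $1$ at $z=\one$. So the action is nondegenerate. Its factorisation is $\aff(A)=\{\xi_a\}\oplus\{R_b\}$, with
\begin{equation}\label{ab}
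\alpha(a)b=ab,\qquad\beta(b)a=-T(ab).
\end{equation}

\subsection{The origin of the algebra $A$}

We include the Lie algebra form of It\^o's theorem \cite{Ito} for completeness.

\begin{lemma}\label{ito} If a Lie algebra $\cd$ is the sum of two Abelian subalgebras, then $[\cd,\cd]$ is Abelian.
\end{lemma}

\begin{proof} Use $a$'s for elements of one subalgebra and $b$'s for the other. Write $[a,b']=a_1+b_1$ and $[a',b]=a_2+b_2$. The Jacobi identity gives
\begin{align*}
[[[a,b],a'],b']&=-[[a,b_2],b']=-[[a,b'],b_2]=-[a_1,b_2],\\
[[[a,b],b'],a']&=[[a_1,b],a']=[a_1,[b,a']]=-[a_1,b_2].
\end{align*}
Subtracting, $[[a,b],[a',b']]=0$.
\end{proof}

Now let $H$ be nondegenerate. Choose $y$ as in (\ref{open}) and put $\Gamma=e^{\ad y}$. Both $P$ and $\Gamma P$ are Abelian, so $I=[\cd,\cd]$ is Abelian. Since $\Gamma$ acts trivially on $\cd/I$, we have $\cd=P+I$. An element of $P\cap I$ commutes with $P$ and with $I$, so it is central. It is then fixed by $\Gamma$, and lies in $P\cap\Gamma P=0$. Thus $\cd=P\ltimes I$ with $\dim I=n$.

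Write $q\cdot v=[v,q]$ for $q\in P$ and $v\in I$. These operators on $I$ commute. If $y=p_0+v_0$ with $p_0\in P$ and $v_0\in I$, then
\[ \Gamma q=q+q\cdot v_1,\qquad v_1=\sum_{j\ge0}\frac{(-p_0)^j\cdot v_0}{(j+1)!}.\]
Because $P\cap\Gamma P=0$, the map $q\mapsto q\cdot v_1$ is a bijection $P\to I$. The rule
\[ (q\cdot v_1)(q'\cdot v_1)=q\cdot q'\cdot v_1\]
makes $I$ a commutative associative algebra $A$ with unit $v_1$, on which $P$ acts by all the multiplication operators.

Hence $\cd\cong\aff(A)$, with $P$ the fields $az\del_z$ and $I$ the constant fields. The subalgebra $\cm$ is complementary to $P$, so it is $\cm_T$ for some $T$ obeying (\ref{T}). By (\ref{taylor}), the action and coaction of $H$ are those of (\ref{model}).

\subsection{The cocycles}

The field $\xi_\one=z\del_z$ multiplies a homogeneous polynomial by its degree, so it is bijective on $\CO^+$. Likewise $D_\one$ preserves $J$ and is the Euler field of $M^2$ plus terms that raise degree. It is therefore bijective on $J$.

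Let $\sigma,\tau$ be arbitrary solutions of (\ref{b})--(\ref{d}). Shifting by $f_a=-\xi_\one^{-1}\sigma(\one,a)$ makes $\sigma(\one,a)=0$. Then (\ref{b}) gives $\xi_\one\sigma(a,b)=0$, so $\sigma=0$.

Equation (\ref{c}) now reads $D_a\tau_b=D_b\tau_a$. Put $\phi=D_\one^{-1}\tau_\one\in J$. Then
\[ D_\one(\tau_a-D_a\phi)=D_a\tau_\one-D_a\tau_\one=0,\]
so $\tau_a=D_a\phi$ for a unique $\phi\in J$. Conversely, any $\tau$ of this form solves (\ref{c}) with $\sigma=0$.

To impose (\ref{d}), consider on $M^3$ the field
\[ \widetilde D_a=\xi^{(1)}_{u(hk)a}+\xi^{(2)}_{u(k)a}+\xi^{(3)}_a.\]
By (\ref{a}) it sends the four terms of $\delta\phi$ to the corresponding four terms of (\ref{d}). So (\ref{d}) says that $\widetilde D_a\delta\phi=0$ for all $a$. The field $\widetilde D_\one$ is again an Euler field plus higher terms, and $\delta\phi$ has no constant term. Hence (\ref{d}) is equivalent to $\delta\phi=0$. This proves parts 1 and 2 of the theorem.

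A shift preserves $\sigma=0$ exactly when $\xi_af_b=\xi_bf_a$. By the same argument this means $f_a=\xi_af$ for some $f\in\CO^+$. By (\ref{shift}), it replaces $\phi$ by $\phi+f(gh)-f(g)-f(h)$. Thus, for the given action and coaction, the extensions modulo shifts are classified by $[\phi]\in H^2(\cm_T,\C)$.

\subsection{Isomorphisms}

By Section~2.1, an isomorphism induces a linear bijection $\rho$ of momenta and a Lie isomorphism $\psi:\cm_T\to\cm_{T'}$. They intertwine the maps (\ref{ab}), and the classes $[\phi]$ and $[\phi']$ correspond.

Intertwining $\alpha$ means that $\psi(ab)=\rho(a)\psi(b)$. Taking $b=\one$ gives $\psi=\nu\rho$ with $\nu=\psi(\one)$, and $\nu$ is a unit because $\psi$ is onto. Substituting back shows that $\rho$ is multiplicative. Intertwining $\beta$ then means that $T'\psi=\rho T$.

Conversely, given $\rho,\nu$ as in part 3, we have
\[ \psi(a\,Tb-b\,Ta)=\psi(a)\,T'\psi(b)-\psi(b)\,T'\psi(a).\]
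So $(\rho,\psi)$ is an isomorphism of factorisations. By (\ref{taylor}) it identifies the actions and coactions, and a shift then identifies the cocycles. This completes the proof of Theorem~\ref{main}. \hfill$\square$

\section{The Planck-scale quantum group of a commutative algebra}

The Lie algebra $\cm_T$ is Abelian if and only if $T$ is multiplication by $c=T\one$. In that case $z=(e^{cx}-1)/c$ and $\ell=cx$ in the additive coordinate $x\in A$. Each class in $H^2$ has a unique antisymmetric bilinear representative $\theta(x,y)$. Writing $x,y$ for $g,h$, Theorem~\ref{main} becomes the following.

\begin{corollary}\label{add} The nondegenerate extensions with $n$ additive positions are the $H(A,c,\theta)$, where $c\in A$ and $\theta\in\Lambda^2A^*$. With $s(x)=(1-e^{-cx})/c$, they are given by
\begin{gather*}
[p_a,x]=a\,s(x),\qquad[p_a,p_b]=0,\qquad\Delta x=x\tens1+1\tens x,\\
\Delta p_a=(p_{ae^{-cy}})^{(1)}+p_a^{(2)}+\theta\big(ae^{-cy}s(x),y\big)+\theta\big(x,a\,s(y)\big).
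\end{gather*}
Those with $\theta=0$ are classified by the isomorphism class of the pair consisting of $A$ and the principal ideal $cA$.
\end{corollary}

The last statement holds because two generators of a principal ideal of $A$ differ by a unit. On each local factor of $A$ the element $c$ is invertible or nilpotent. So $x$, $e^{\pm cx}$ and the $p_a$ generate an ordinary finitely generated Hopf algebra, with no need for completion. Taking $A=\C$, $c=1/\grav$ and $p=-\imath\hbar\,p_\one/\grav$ recovers (\ref{planck}).

\subsection{Observable-state duality}

The dual of a bicrossproduct belongs to the same factorisation with its summands exchanged \cite{Ma00}. In view of (\ref{open}), we call a nondegenerate extension {\em reciprocal} if also $\cd=\cm\oplus e^{\ad p}\cm$ for some $p\in P$. This expresses that the dual action is nondegenerate too.

\begin{corollary} A nondegenerate extension is reciprocal if and only if it is isomorphic to some $H(A,\one,\theta)$. In particular its positions are additive. The pair $(A,\theta)$ is unique up to isomorphism, and $H(A,\one,0)$ is self-dual.
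\end{corollary}

\begin{proof} We have $e^{\ad\xi_a}R_b=(e^{-a}b+(Tb)z)\del_z$. Reciprocity therefore forces $T$ to be onto, hence bijective. Then (\ref{T}) shows that $T$ is multiplication by a unit $c$, which part 3 of the theorem normalises to $\one$. Between two such normal forms, part 3 forces $\nu=\one$.

Conversely, if $c=\one$ then $a=\one$ gives the required direct sum. The involution $z\mapsto-\one-z$ exchanges $\xi_a$ and $R_a$, so the factorisation is isomorphic to its dual.
\end{proof}

\subsection{The flat space limit and the magnetic field}

Take $c=\one$ and put $w=e^{-x}$, $w'=e^{-y}$ and $f_a=\theta(x,a+aw)$. Using $\xi_ax=a(\one-w)$, we find
\begin{gather*}
\xi_af_b-\xi_bf_a=2\theta(a,b)-2\theta(aw,bw),\\
f_a(x+y)-f_{aw'}(x)-f_a(y)=\theta\big(aw'(\one-w),y\big)+\theta\big(x,a(\one-w')\big)=\tau_a.
\end{gather*}
By (\ref{shift}), the generators $\bar p_a=p_a-f_a$ have the untwisted coproduct and satisfy
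\[ [\bar p_a,x]=a(\one-w),\qquad[\bar p_a,\bar p_b]=2\theta(aw,bw)-2\theta(a,b).\]
Where the eigenvalues of $x$ have large real part, $w\to0$. We then obtain the canonical commutation relations in a constant magnetic field, with the factors of $\imath\hbar$ absorbed in the momenta. So {\em the only freedom that cocycles add to a reciprocal model is the asymptotic value of a magnetic field}.

The determinant of $[\bar p,x]$ vanishes on the hyperplane $\chi(x)=0$ for each character $\chi$ of $A$. Thus the horizon-like singularity of (\ref{planck}) is present in every dimension.

\subsection{The number of models}

The cocycle-free reciprocal models correspond bijectively to commutative unital algebras. There are $1,2,4,9$ of these for $n=1,2,3,4$, and finitely many precisely when $n\le6$ \cite{Po1}. The variety $B_n$ of such algebra structures on $\C^n$ has dimension $\frac2{27}n^3+O(n^{8/3})$. The structures isomorphic to the product algebra $\C^n$ are dense in $B_n$ if and only if $n\le7$ \cite{Maz}\cite{Po2}.

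\begin{corollary} For $n\le7$, the structure constants $(\alpha,\beta)$ of any nondegenerate extension with additive positions are a limit of those of extensions isomorphic to the $n$-th tensor power of (\ref{planck}). For every $n\ge8$ this fails for some self-dual $H(A,\one,0)$.
\end{corollary}

\begin{proof} The structure constants depend continuously on a point $A$ of $B_n$, an element $c$ and a linear identification $\cm\cong A$. If $A\cong\C^n$ and $c$ is a unit, we obtain the tensor power. Such triples are dense when $n\le7$.

For the converse, fix $y\in\cm$ such that $p\mapsto\alpha(p)y$ is bijective. This is an open condition on $\alpha$, and the equation $\alpha(pq)y=\alpha(p)\alpha(q)y$ recovers the product of $A$ continuously from $\alpha$. So if $H(A,\one,0)$ is a limit of tensor powers, then $A$ is a limit of algebras $\C^n$.
\end{proof}

\subsection{Rotational symmetry}

Every automorphism fixes $p_\one\in P$. Hence for $n>1$ no group of automorphisms acts irreducibly on the momenta. This rules out full rotational covariance and Lorentz covariance. Rotations about one distinguished direction are possible, however.

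\begin{corollary} Let $n\ge4$. Up to isomorphism, exactly three nondegenerate extensions admit an action of $SO_{n-1}$, rational on $P$ and $\cm$, for which $P$ is the sum of the trivial and the vector representation. Exactly one of them is reciprocal.
\end{corollary}

\begin{proof} The group acts on $A=\C\one\oplus V$ by algebra automorphisms. Invariance gives $vv'=\kappa\langle v,v'\rangle\one$ on $V$, and associativity gives $\kappa=0$. The action on $\cm$ preserves $V$ and, by complete reducibility, fixes a vector outside $V$. This vector is a unit, so after rescaling by it we may assume that $\psi=\rho$ for every group element.

By Schur's lemma, $T$ is a scalar $t_0$ on $\one$ and a scalar $t_1$ on $V$. Condition (\ref{T}) becomes $t_1(t_1-t_0)=0$. Up to scale, $(t_0,t_1)$ is $(0,0)$, $(1,0)$ or $(1,1)$. There are no invariant antisymmetric forms on $\C\oplus V$, so $[\phi]=0$. All three models are covariant, and they are distinguished by the rank of $T$.
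\end{proof}

\begin{example} The reciprocal model in $3+1$ dimensions has primitive $t,x_1,x_2,x_3$, commuting momenta, and
\begin{gather*}
[p_0,t]=1-e^{-t},\quad[p_0,x_j]=e^{-t}x_j,\quad[p_i,t]=0,\quad[p_i,x_j]=\delta_{ij}(1-e^{-t}),\\
\Delta p_0=p_0\tens e^{-t}-\sum_ip_i\tens e^{-t}x_i+1\tens p_0,\qquad\Delta p_i=p_i\tens e^{-t}+1\tens p_i.
\end{gather*}
\end{example}

\section{Degenerate extensions}

We now drop nondegeneracy and allow any numbers of positions and momenta. We keep to the setting of ${\rm Ext}_0$, with additive positions $X=\cm$ and no cocycles. By Section~2.3, the problem is to describe the Lie algebras $\cd=P\oplus X$ with both summands Abelian. Consider the following data.
\begin{itemize}
\item A nilpotent Lie algebra $\cn=P_0\oplus X_0$, with both summands Abelian subalgebras.
\item Two $\cn$-modules $V,W$ without the zero weight, such that $X_0$ kills $V$ and $P_0$ kills $W$.
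\item Linear maps $\gamma:V\to P_0$ and $\eta:W\to X_0$ into the centre of $\cn$, whose values act nilpotently, with $\gamma(v)v'=\gamma(v')v$ and $\eta(w)w'=\eta(w')w$.
\end{itemize}
They define a factorisation of $\cn\ltimes(V\oplus W)$ into the Abelian subalgebras
\[ P_0\oplus\{w-\eta(w)\},\qquad X_0\oplus\{v-\gamma(v)\}.\]
Let $H'$ be its bicrossproduct.

\begin{theorem}\label{deg} Every cocycle-free extension with additive positions is isomorphic to $H(A,\one,0)\tens H'$, where $A$ may be zero. It determines $A$ and the data of $H'$ up to isomorphism.
\end{theorem}

\begin{proof} By Lemma~\ref{ito}, $\cd$ acts on $I=[\cd,\cd]$ by commuting operators. Group the generalised weight spaces into ideals,
\[ I=I_0\oplus V\oplus W\oplus Z,\]
according as the weight is zero, nonzero on $P$ only, nonzero on $X$ only, or nonzero on both. Let $X=X_0\oplus X_1$ and $P=P_0\oplus P_1$ be the Fitting decompositions under $\alpha(P)$ and $\beta(X)$, with the subscript $0$ for the null components.

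Under $\ad P$, the null component of $\cd$ is the subalgebra $P\oplus X_0$. The other component is $V\oplus Z$, and it projects isomorphically onto $X_1\subset\cd/P$. The same holds under $\ad X$ for $P_0\oplus X$, $W\oplus Z$ and $P_1$. Writing $\zeta=\zeta_P+\zeta_X$ for components, we get
\[ V_P\subset P_0,\quad W_X\subset X_0,\quad X_1=V_X\oplus Z_X,\quad P_1=W_P\oplus Z_P.\]

For $\zeta,\zeta'\in I$ we have $[\zeta_X,\zeta'_P]=[\zeta,\zeta'_P]=[\zeta_X,\zeta']$. This bracket therefore vanishes if $\zeta,\zeta'$ lie in different summands of $I$. For $\zeta\in V\oplus Z$ and $x\in X_0$, the bracket $[x,\zeta]=[x,\zeta_P]$ lies in both Fitting components of $\ad P$, so it vanishes too. Similarly $[P_0,\zeta]=[P_0,\zeta_X]=0$ for $\zeta\in W\oplus Z$. With $\cn=P_0\oplus X_0$, it follows that
\[ \cd=(Z_P\oplus Z_X)\times\big(\cn\ltimes(V\oplus W)\big),\]
compatibly with the factorisation.

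Define a product on $Z$ by $\zeta\zeta'=[\zeta_X,\zeta'_P]$. It is commutative because $[\zeta,\zeta']=0$. The multiplication operators $\ad\zeta_X$ commute, so it is associative. Since $X$ acts on $Z$ through $Z_X$ and without the zero weight, some multiplication operator is invertible. Hence $A=Z$ has a unit. The elements $p_a=a_P$ and $R_b=-b_X$ obey $[R_b,p_a]=R_{ab}-p_{ab}$, which is (\ref{ab}) with $T={\rm id}$.

In the second factor, $\cn$ is solvable and spanned by elements acting nilpotently on it, so it is nilpotent by Lie's theorem. Put $\gamma(v)=v_P$. This commutes with $X_0$, so it is central in $\cn$. It acts on $V$ as $-v_X$, hence nilpotently. The equation $[v_X,v'_X]=0$ gives $\gamma(v)v'=\gamma(v')v$. The same applies to $\eta(w)=w_X$.

Every step was canonical. Applied to a product built from given data, the weight and Fitting decompositions return those data. This proves uniqueness.
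\end{proof}

We do not classify the nilpotent factor or the modules, nor the cocycles of degenerate extensions. No list of the nilpotent factors can be expected in general. Any bilinear map $B:X'\times P\to U$ whose values span $U$ gives a nilpotent factorisation with $X=X'\oplus U$ and $[x,p]=B(x,p)$, and the factorisation determines $B$ up to changes of basis. So the problem contains the classification of three-index tensors, which is wild \cite{BS}.

\subsection{The complete answer in two dimensions}

In one dimension there are four classes: the trivial extension, $\Pi=H(\C,1,0)$, $E=H(\C,0,0)$ and the dual $E^*$. In two dimensions, a matrix $N$ and a linear form $\lambda$ on $X$ define an extension $F(N,\lambda)$ with momenta $p,q$. Here $q$ is central and primitive, and
\[ [p,x]=Nx,\qquad\Delta p=p\tens1+1\tens p+q\tens\lambda(x).\]
A factorisation has this form exactly when $P$ contains a central $q\ne0$ with $\beta(X)P\subset\C q$. Unless $N$ and $\lambda$ both vanish, the line $\C q$ is unique. So the isomorphisms within this family are changes of basis in $X$ and separate rescalings of $N$ and $\lambda$.

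\begin{corollary} Up to isomorphism and duality, the cocycle-free extensions of $\C[p_1,p_2]$ by two additive positions are:
\begin{enumerate}
\item $H(\C^2,c,0)$ with $c=(1,1),(1,0),(0,0)$;
\item $H(\C[\varepsilon]/(\varepsilon^2),c,0)$ with $c=1,\varepsilon,0$;
\item $\Pi$ tensored with the trivial extension, and $E\tens E^*$;
\item the $F(N,\lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof} Items 1 and 2 are the nondegenerate cases, by Corollary~\ref{add}. Now apply Theorem~\ref{deg}. If $A\ne0$ we get a nondegenerate case, its dual, or the first entry of item 3. So let $A=0$ and, by duality, $\dim V\ge\dim W$. Note that $W\ne0$ requires $X_0\ne0$, which leaves four cases.

If $\dim V=\dim W=1$, then $\cn$ is Abelian and nilpotence gives $\gamma=\eta=0$. This is $E\tens E^*$.

If $\dim V=2$, then $\cn=P$. When $\alpha$ is injective, its image is the commutant of a nonscalar $2\times2$ matrix. This has a cyclic vector, so the extension is nondegenerate. Otherwise let $q$ span $\ker\alpha$. The elements of $P\setminus\C q$ act invertibly on $V$, so $\gamma(V)\subset\C q$ and we obtain some $F(N,\lambda)$.

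If $\dim V=1$ and $W=0$, let $q$ span the kernel of the weight of $V$ on $P$. Since $\dim X_0=1$, we have $[\cn,\cn]\subset P$. Both $[\cn,\cn]$ and $\gamma(V)$ then lie in $\C q$, and $q$ is central by nilpotence. We again obtain some $F(N,\lambda)$.

If $V=W=0$, then $\alpha(p)=a(p)N$ and $\beta(x)=b(x)N'$ for linear forms $a,b$ and nonzero nilpotent $2\times2$ matrices $N,N'$. Choose bases with $Nx_1=x_2$ and $N'p_1=p_2$. The Jacobi identity for $x_1,x_2,p_1$ gives $a(p_2)b(x_2)=0$. If $a(p_2)=0$ we take $q=p_2$, and otherwise we pass to the dual.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ma88} S.~Majid. Hopf algebras for physics at the Planck scale. {\em Class. Quantum Grav.}, 5:1587--1606, 1988.

\bibitem{Ma90} S.~Majid. Physics for algebraists: non-commutative and non-cocommutative Hopf algebras by a bicrossproduct construction. {\em J. Algebra}, 130:17--64, 1990.

\bibitem{Ma00} S.~Majid. Meaning of noncommutative geometry and the Planck-scale quantum group. arXiv:hep-th/0006166.

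\bibitem{VV} S.~Vaes and L.~Vainerman. On low-dimensional locally compact quantum groups. arXiv:math/0207271.

\bibitem{Mas} A.~Masuoka. Extensions of Hopf algebras and Lie bialgebras. {\em Trans. Amer. Math. Soc.}, 352:3837--3879, 2000.

\bibitem{BSV} S.~Baaj, G.~Skandalis and S.~Vaes. Non-semi-regular quantum groups coming from number theory. {\em Commun. Math. Phys.}, 235:139--167, 2003.

\bibitem{BGNT} P.~Bieliavsky, V.~Gayral, S.~Neshveyev and L.~Tuset. Quantization of subgroups of the affine group. arXiv:1906.01889.

\bibitem{Ito} N.~It\^o. \"Uber das Produkt von zwei abelschen Gruppen. {\em Math. Z.}, 62:400--401, 1955.

\bibitem{HT} B.~Hassett and Yu.~Tschinkel. Geometry of equivariant compactifications of $\mathbb{G}_a^n$. {\em Int. Math. Res. Not.}, 22:1211--1230, 1999.

\bibitem{DMM} A.~Diatta, B.~Manga and A.~Mbaye. On the classification of 2-solvable Frobenius Lie algebras. arXiv:2209.05595.

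\bibitem{AS} A.~Andrada and S.~Salamon. Complex product structures on Lie algebras. arXiv:math/0305102.

\bibitem{ABD} A.~Andrada, M.~L.~Barberis and I.~Dotti. Abelian Hermitian geometry. arXiv:1106.6268.

\bibitem{book} S.~Majid. {\em Foundations of Quantum Group Theory}. Cambridge University Press, 1995.

\bibitem{Po1} B.~Poonen. Isomorphism types of commutative algebras of finite rank over an algebraically closed field. {\em Contemp. Math.}, 463:111--120, 2008.

\bibitem{Maz} G.~Mazzola. Generic finite schemes and Hochschild cocycles. {\em Comment. Math. Helv.}, 55:267--293, 1980.

\bibitem{Po2} B.~Poonen. The moduli space of commutative algebras of finite rank. {\em J. Eur. Math. Soc.}, 10:817--836, 2008.

\bibitem{BS} G.~Belitskii and V.~Sergeichuk. Complexity of matrix problems. {\em Linear Algebra Appl.}, 361:203--222, 2003.

\end{thebibliography}

\end{document}
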